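\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Real rank zero and finite Hirsch length]{Real rank zero and normal subgroups of finite Hirsch length: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22D25, 46L05}

\begin{document}

\begin{abstract}
Moutzouris proved that if $G$ is a discrete amenable group and $C^*(G)$ has real rank zero, then every elementary amenable normal subgroup of $G$ of finite Hirsch length is locally finite. We give a short proof based on one path of induced representations. It does not use continuous fields, the Tits alternative or the Hillman--Linnell structure theorem.
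\end{abstract}

\maketitle

\section{Introduction}

A unital $C^*$-algebra has \emph{real rank zero} if its self-adjoint elements of finite spectrum are dense among all its self-adjoint elements \cite{BP}. The $C^*$-algebra of a locally finite group has this property, being an inductive limit of finite dimensional algebras. The converse for discrete amenable groups is conjectured in \cite{Mou}. Two cases were known before that paper:
\begin{itemize}
\item nilpotent groups, by work of Kaniuth \cite{Kan};
\item finitely generated elementary amenable groups, by work of Scarparo \cite{Sca}.
\end{itemize}
The main result of \cite{Mou} is an obstruction that comes from normal subgroups. Our aim is to prove it in a simpler way.

\begin{theorem}[{\cite[Thm.~1.2]{Mou}}]\label{main}
Suppose that $G$ is a discrete amenable group whose $C^*$-algebra $C^*(G)$ has real rank zero. If $H\trianglelefteq G$ is elementary amenable and has finite Hirsch length, then $H$ is locally finite.
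\end{theorem}

The proof in \cite{Mou} develops an oscillation invariant for continuous fields, and a criterion for inductive limits that map to such fields. These are applied to two kinds of extensions of locally finite groups, and the virtually solvable case is deduced. The Hillman--Linnell theorem \cite{HL} then reduces the general case to an abelian $H$, and the Tits alternative \cite{Tits} controls the action of $G$ on $H$.

We work with homomorphisms from normal subgroups to $\R$. Real rank zero is used in a single statement, Proposition \ref{key}: a non-zero homomorphism of this kind cannot have a bounded orbit under conjugation by $G$. Nothing is assumed there about the structure of the subgroup or of the quotient, and this is what lets us skip the reductions above. It remains to find a bounded orbit. Lemma \ref{bounded} finds one in any non-zero finite dimensional representation of $G$, and Proposition \ref{powers} supplies such a representation when $H$ is not locally finite. From the literature we need only the F{\o}lner and invariant measure characterizations of amenability, and the basic facts on elementary amenable groups listed in Section \ref{sec-hirsch}.

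Several of the ideas are borrowed. Playing projections against a connected family of characters is the idea of \cite[Thm.~2.3]{Sca} and \cite[Prop.~5.1]{Mou}, where the quotient group is finite and locally finite, respectively. Treating conjugation as a linear action comes from \cite[Thm.~5.3]{Mou}. Lemma \ref{fejer} is the well-known Fej\'er theorem for amenable groups \cite{ZM,Exel,BC}. Lemma \ref{bounded} is Furstenberg's argument on projective measures \cite{Fur}, \cite[\S3.2]{Zim}, which also replaces the Tits alternative in Shalom's work \cite{Sha}. Lemma \ref{fg} is a variant of \cite[Lemma~1.7]{Hil}, and bounding torsion in $GL(d,\Q)$ is a familiar device in this area (compare \cite{HL,Weh}). We prove all three lemmas in full.

Groups are discrete and need not be countable. A group is locally finite if its finitely generated subgroups are finite. We write $K^m$ for the subgroup generated by the $m$-th powers in a group $K$; it is characteristic. If $N\trianglelefteq G$, then $G$ acts linearly on $\Hom(N,\R)$ by $(g\varphi)(n)=\varphi(g^{-1}ng)$, and $N$ acts trivially. Given a transversal $X$ for $G/N$ that contains the identity $e$, we define $g\cdot x\in X$ and $c(g,x)\in N$ by $gx=(g\cdot x)\,c(g,x)$. Then $g\cdot x=x$ if and only if $g\in N$, and
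\begin{equation}\label{cocycle}
c(gg',x)=c(g,g'\cdot x)\,c(g',x),\qquad c(n,x)=x^{-1}nx\qquad(g,g'\in G,\ n\in N).
\end{equation}

\section{Induced representations and real rank zero}

Let $N$ be a normal subgroup of an amenable group $G$, and fix a transversal $X$ as above. Let $\lambda$ be the representation of $G$ on $\ell^2(G/N)$ by translation. For each unit vector $\xi\in\ell^2(G/N)$ there is a linear contraction $T_\xi$ of $C^*(G)$ with
$$T_\xi(g)=\langle\lambda(g)\xi,\xi\rangle\, g\qquad(g\in G).$$
To obtain it, represent $C^*(G)$ faithfully on a Hilbert space $\mathcal H$ and compress the representation $g\mapsto\lambda(g)\otimes g$ to $\xi\otimes\mathcal H$. The choice $\xi=\delta_{N}$ gives the usual conditional expectation $E$, which fixes the elements of $N$ and sends the other elements of $G$ to zero. Its range is the closed linear span of $N$.

\begin{lemma}\label{fejer}
Every $a\in C^*(G)$ lies in the closed linear span of $\{E(ax^{-1})x: x\in X\}$.
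\end{lemma}

\begin{proof}
Let $(F_i)$ be a F{\o}lner net in $G/N$ and put $\xi_i=|F_i|^{-1/2}1_{F_i}$. Then $T_{\xi_i}(g)\to g$ for all $g\in G$. Since the maps are contractions, $T_{\xi_i}(a)\to a$. Moreover,
$$T_{\xi_i}(a)=\sum_{x\in X}\langle\lambda(x)\xi_i,\xi_i\rangle\,E(ax^{-1})x.$$
Indeed, only finitely many of the coefficients are non-zero, so both sides are linear and continuous in $a$, and they agree for $a\in G$.
\end{proof}

\begin{proposition}\label{key}
Let $G$ be amenable, let $C^*(G)$ have real rank zero, and let $N\trianglelefteq G$. If $\varphi\in\Hom(N,\R)$ satisfies
\begin{equation}\label{bdd}
\sup_{g\in G}|\varphi(g^{-1}ng)|<\infty\qquad\text{for each }n\in N,
\end{equation}
then $\varphi=0$.
\end{proposition}

\begin{proof}
For $t\in\R$, let $\pi_t$ be the representation of $G$ on $\ell^2(X)$ induced from the character $\exp(it\varphi)$ of $N$:
$$\pi_t(g)\delta_x=\exp\big(it\varphi(c(g,x))\big)\,\delta_{g\cdot x}.$$
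We extend it to $C^*(G)$. For $n\in N$ the matrix of $\pi_t(n)$ is diagonal, with entries $\exp(it\varphi(x^{-1}nx))$, and so $t\mapsto\pi_t(n)$ is norm continuous by \eqref{bdd}. For $g\notin N$ the matrix of $\pi_t(g)$ has zero diagonal. By linearity and density, for every $a\in C^*(G)$,
\begin{enumerate}
\item[(i)] $t\mapsto\pi_t(E(a))$ is norm continuous;
\item[(ii)] $\pi_t(E(a))$ is the diagonal part of $\pi_t(a)$.
\end{enumerate}

We claim that all the $\pi_t$ annihilate the same projections. Given a projection $p\in C^*(G)$, use Lemma \ref{fejer} to choose $x_1,\dots,x_r\in X$ and $\alpha_1,\dots,\alpha_r\in\C$ with
$$\Big\|p-\sum_{j=1}^r\alpha_jE(px_j^{-1})x_j\Big\|<\frac12,\qquad\text{and set}\qquad f(t)=\sum_{j=1}^r|\alpha_j|\,\big\|\pi_t(E(px_j^{-1}))\big\|.$$
By (i), $f$ is continuous. If $\pi_t(p)=0$, then $\pi_t(px_j^{-1})=0$ for all $j$, and (ii) gives $f(t)=0$. If $\pi_t(p)\neq0$, then $\|\pi_t(p)\|=1$, and the triangle inequality gives $f(t)>1/2$. Since $\R$ is connected, the same alternative holds for all $t$. This proves the claim.

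If $b=\sum_j s_jp_j$ is the spectral decomposition of a self-adjoint element of finite spectrum, then $\|\pi_t(b)\|=\max\{|s_j|:\pi_t(p_j)\neq0\}$, which by the claim does not depend on $t$. By real rank zero, $\|\pi_t(a)\|$ is independent of $t$ for every self-adjoint $a$. Take $a=2-n-n^{-1}$ with $n\in N$. As $\pi_0(a)=0$, we get
$$2-2\cos(t\varphi(n))=\langle\pi_t(a)\delta_e,\delta_e\rangle=0\qquad\text{for all }t\in\R.$$
Therefore $\varphi(n)=0$.
\end{proof}

\begin{corollary}\label{virtual}
If $G$ is amenable and $C^*(G)$ has real rank zero, then $\Hom(G_0,\R)=0$ for every subgroup $G_0$ of finite index in $G$.
\end{corollary}

\begin{proof}
Let $\varphi\in\Hom(G_0,\R)$, and let $N\leq G_0$ be normal and of finite index in $G$. The $G$-orbit of $\varphi|_N$ is finite, so $\varphi|_N=0$ by Proposition \ref{key}. Each element of $G_0$ has a positive power in $N$, so $\varphi=0$.
\end{proof}

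\section{Bounded orbits of amenable groups}

The conclusion of Corollary \ref{virtual} forces bounded orbits to exist.

\begin{lemma}\label{bounded}
Let $G$ be an amenable group such that $\Hom(G_0,\R)=0$ for every subgroup $G_0$ of finite index. If $G$ acts linearly on a finite dimensional real vector space $V\neq0$, then some non-zero vector has a bounded orbit.
\end{lemma}

\begin{proof}
Fix a Euclidean norm on $V$. The group $G$ acts on the unit sphere $S$ by $g*v=gv/\|gv\|$. By amenability it preserves a Borel probability measure $\mu$ on $S$. For a subspace $U$ we abbreviate $\mu(U\cap S)$ to $\mu(U)$.

Let $W$ be a subspace of least dimension with $\mu(W)>0$. Its translates $gW$ all have the same positive measure, and distinct translates meet in null sets by minimality. So there are finitely many of them, and the stabilizer $G_0$ of $W$ has finite index. The homomorphism $g\mapsto\log|\det(g|_W)|$ on $G_0$ is then zero.

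It suffices to show that $G_0$ acts boundedly on $W$, for then every vector of $W$ has a bounded $G$-orbit. Suppose instead that $\|g_k|_W\|\to\infty$ for some $g_k\in G_0$. Along a subsequence, $g_k|_W/\|g_k|_W\|$ converges to an operator $A$ on $W$ with $\|A\|=1$ and $\det A=0$. Both $\ker A$ and $AW$ are proper subspaces of $W$, hence null. For $v\in (W\cap S)\setminus\ker A$ we have $g_k*v\to Av/\|Av\|\in AW$. Invariance and dominated convergence give
$$\int_{W\cap S}\dist(v,AW)\,d\mu(v)=\int_{W\cap S}\dist(g_k*v,AW)\,d\mu(v)\longrightarrow0.$$
Thus the left side is zero, and $\mu(AW)=\mu(W)>0$, a contradiction.
\end{proof}

\section{Hirsch length and the proof of the theorem}\label{sec-hirsch}

The elementary amenable groups form the smallest class that contains the finite groups and the abelian groups and is closed under extensions and directed unions; this class is also closed under subgroups and quotients \cite[\S2]{Chou}. On it the Hirsch length $h$ takes values in $\{0,1,\dots,\infty\}$ and has the following properties (\cite[Thm.~1]{Hil91}, \cite[Thm.~1.8]{Hil}):
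\begin{itemize}
\item $h(\Z^r)=r$, and $h(L)\leq h(K)$ when $L\leq K$;
\item $h(K)=h(L)+h(K/L)$ when $L\trianglelefteq K$;
\item $h(K)$ is the supremum of $h(L)$ over the finitely generated subgroups $L\leq K$.
\end{itemize}
Suppose that $h(K)<\infty$. Then the abelianization of $K$ has torsion free rank at most $h(K)$, so
\begin{equation}\label{dim}
\dim_\Q\Hom(K,\Q)=\dim_\R\Hom(K,\R)\leq h(K).
\end{equation}
Also, $h(\ker\psi)<h(K)$ for every non-zero $\psi\in\Hom(K,\R)$, because $\psi(K)$ contains a copy of $\Z$.

Fix an integer $d\geq 0$. Only finitely many roots of unity have degree at most $d$ over $\Q$; let $m=m(d)\geq1$ be a common multiple of their orders. An operator $A$ of finite order on a rational vector space of dimension at most $d$ is diagonalizable over $\C$, with eigenvalues among these roots. Hence $A^m=1$.

\begin{lemma}\label{fg}
If $K$ is an infinite, finitely generated, elementary amenable group with $h(K)\leq d$, then $\Hom(K^m,\R)\neq0$.
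\end{lemma}

\begin{proof}
Consider the class of groups in which every infinite, finitely generated subgroup has a finite index subgroup mapping onto $\Z$. It contains the finite and the abelian groups, and is closed under directed unions. It is also closed under extensions: an infinite, finitely generated subgroup either has infinite image in the quotient, or meets the kernel in a finite index subgroup, which is again infinite and finitely generated. So the class contains $K$. Passing to a normal core, we obtain a finite index subgroup $K_0\trianglelefteq K$ and a non-zero $\varphi\in\Hom(K_0,\Q)$.

The finite group $K/K_0$ acts on $\Hom(K_0,\Q)$, which has dimension at most $d$ by \eqref{dim}. So the stabilizer $K_1\leq K$ of $\varphi$ contains $K^m$ as well as $K_0$. Choose a transversal $X$ for $K_1/K_0$ and form the transfer
$$\psi(k)=\sum_{x\in X}\varphi(c(k,x))\qquad(k\in K_1).$$
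By \eqref{cocycle}, $\psi$ is a homomorphism and equals $|X|\varphi$ on $K_0$. If $k\in K_0$ and $\varphi(k)\neq0$, then $\psi(k^m)=m|X|\varphi(k)\neq0$. Thus $\psi$ is non-zero on $K^m$.
\end{proof}

Because $m$ depends only on $d$, finite generation can be dropped.

\begin{proposition}\label{powers}
If $H$ is elementary amenable, is not locally finite, and has $h(H)\leq d$, then $\Hom(H^m,\R)\neq0$.
\end{proposition}

\begin{proof}
Choose a finitely generated $L\leq H^m$ with $h(L)=h(H^m)$. Suppose that $\Hom(H^m,\R)=0$, that is, the abelianization of $H^m$ is a torsion group. Then each of the finitely many generators of $L$ has a positive power that is a product of commutators in $H^m$. Write the generators, and the entries of these commutators, as products of $m$-th powers. The finitely many elements of $H$ that occur lie in a finitely generated subgroup $K$, which we may take to be infinite since $H$ is not locally finite.

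By construction $L\leq K^m$, and every homomorphism $K^m\to\R$ vanishes on $L$. Lemma \ref{fg} provides a non-zero such homomorphism $\psi$. This is impossible, since it gives
\[h(L)\leq h(\ker\psi)<h(K^m)\leq h(H^m)=h(L).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $H$ is not locally finite. Put $m=m(h(H))$ and $N=H^m$. This subgroup is characteristic in $H$, hence normal in $G$. The space $V=\Hom(N,\R)$ is finite dimensional by \eqref{dim} and non-zero by Proposition \ref{powers}. By Corollary \ref{virtual} and Lemma \ref{bounded}, some non-zero $\varphi\in V$ has a bounded $G$-orbit. Evaluation at any $n\in N$ is a linear functional on $V$, so $\varphi$ satisfies \eqref{bdd}. This contradicts Proposition \ref{key}.
\end{proof}

\begin{remark}
Real rank zero was used only in the last paragraph of the proof of Proposition \ref{key}. If every closed ideal of $C^*(G)$ is generated by its projections, the claim in that proof shows directly that $\ker\pi_t=\ker\pi_0$ for all $t$, and again $\varphi=0$. So Theorem \ref{main} remains true under this weaker hypothesis, known as the ideal property.
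\end{remark}

\end{document}
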